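\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Xb}{\overline X}
\newcommand{\Xc}{X_{\rm can}}

\begin{document}
\title[Canonical pencils and flatness of moduli]{Sharp Inequalities for Canonical Pencils and Flatness of Moduli near the Noether Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal form of Beauville's inequality for surfaces with a canonical pencil, for every $p_g\geq3$ and in every characteristic. Its slope is $4$ in odd characteristic, but only $3$ in characteristic $2$. Next, we prove that the moduli spaces of surfaces on the Noether lines are flat over the integers, which solves a problem of Liedtke. Finally, we extend flatness and lifting to all surfaces with $b_1=0$ and $K^2\leq\frac52(p_g-3)$.
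\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a minimal surface of general type over an algebraically closed field $k$ of characteristic $p\geq0$. It satisfies Noether's inequality $K^2\geq2p_g-4$. Liedtke \cite[Theorems 1.1 and 1.4]{Lie} proved that two classical refinements, see \cite{Bea}, also hold for all $p$:
\begin{center}
\begin{tabular}{lll}
Beauville's inequality & $K^2\geq3p_g-6$ & if the canonical image is a curve,\\
Castelnuovo's inequality & $K^2\geq3p_g-7$ & if the canonical map is birational.
\end{tabular}
\end{center}
Over $\mathbb C$ the second is sharp. The first is not: work of Horikawa \cite{Hor3} and Xiao \cite{Xi} leads to the bound $4p_g-6$, and Pignatelli \cite{Pi} has studied the extremal surfaces. For $p>0$ we know of no improvement of Liedtke's bound. Our first result gives the optimal one, which turns out to depend on $p$.

\begin{Theoremx}
Suppose that $p_g\geq3$ and that the canonical image of $X$ is a curve. Then
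$$
K^2\;\geq\;\begin{cases}
4p_g-6&\text{if }p\neq2,\\
3p_g-6&\text{if $p=2$ and $K^2$ is even},\\
3p_g-4&\text{if $p=2$ and $K^2$ is odd}.
\end{cases}
$$
In each line, the least permitted value of $K^2$ is attained for every $p_g\geq3$ and every $k$.
\end{Theoremx}

In particular, Xiao's inequality fails in characteristic $2$, even for pencils of smooth curves. The examples are double covers of conic bundles whose structure sheaf does not split.

Next, we turn to surfaces on the \emph{Noether lines}, that is, with $K^2\leq2p_g-3$. They were classified by Horikawa \cite{Hor1}, \cite{Hor2} over $\mathbb C$ and by Liedtke in general. By \cite[Theorem 7.3]{Lie}, their moduli spaces are topologically flat over $\mathbb Z$, and \cite[Remark 7.4]{Lie} poses the problem of proving flatness. We solve it, and we do so in a whole sector of the $(p_g,K^2)$-plane as well. Let $\mathcal M$ be the stack over $\mathbb Z$ of canonical models of surfaces of general type.

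\begin{Theoremx}
Let $p>0$. Suppose that
\begin{enumerate}
\item $X$ lies on the Noether lines, or
\item $b_1(X)=0$ and $K^2\leq\frac52(p_g-3)$.
\end{enumerate}
Then $\mathcal M$ is flat over $\mathbb Z$ at $\Xc$. It is a local complete intersection there, except possibly if $p=2$ and $(p_g,K^2)$ is $(5,7)$ or $(6,8)$.
\end{Theoremx}

Thus, the canonical models in (2) lift to characteristic zero. We also show that their Picard schemes are reduced. The slope $\frac52$ comes from our method, and we do not claim that it is optimal.

\medskip
The plan of the article is this.

In Section \ref{s1} we describe genus $2$ fibrations by equations and derive the numerical constraints on which both theorems rest.

In Section \ref{s2} we prove the inequalities and construct the extremal surfaces.

In Section \ref{s3} we count the moduli of genus $2$ fibrations.

In Section \ref{s4} we describe the surfaces of the second theorem.

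In Section \ref{s5} we prove flatness.

\section{Fibrations of genus two}\label{s1}

In this section we adapt to arbitrary characteristic the description of genus $2$ fibrations by Catanese and Pignatelli \cite{CP}, whose local part is due to Mendes Lopes.

Let $\varphi:X\to B$ be a relatively minimal fibration from a smooth projective surface to a curve of genus $b$, with fibers of arithmetic genus $2$. The generic fiber is regular and geometrically integral. Put
$$
\R=\bigoplus_{n\geq0}\varphi_*\omega_{X/B}^n,\qquad \Xb=\operatorname{Proj}\R,\qquad V=\R_1 .
$$
Let $\A\subset\R$ be the subalgebra generated in degrees $\leq2$, and let $N=\R_3/\A_3$.

\begin{Lemma}\label{local}
Locally on $B$, there are generators of degrees $1,1,2,3$ with
$$
\R=\OO_B[x,y,w,z]/(q-tw,\ z^2+fz+g),\qquad q=q_0y^2+q_1xy+q_2x^2 .
$$
Here $0\neq t\in\OO_B$, the $q_i$ have no common zero, $f\in\A_3$ and $g\in\A_6$. At the zeros of $t$, the coefficient of $w^3$ in $g$ is a unit.
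\end{Lemma}

\begin{proof}
Let $F$ be a fiber and $0<A<F$. Since $KF=2$ and $KA+A^2$ is even, $A$ is not a rational multiple of $F$, and so $A^2<0$. Thus $F$ is $1$-connected, $h^0(\OO_F)=1$, and $H^1(\omega_F^n)=0$ for $n\geq2$. Hence $\R$ commutes with base change, and $R_F=\bigoplus H^0(\omega_F^n)$ has Hilbert series $(1+u^3)/(1-u)^2$. This ring is Gorenstein, being the canonical ring of a fiber of $\Xb$. We have $2KA\geq2p_a(A)$ for all $0<A\leq F$, and by \cite[Theorem 1.1]{CFHR} this implies that $\omega_F^2$ is globally generated.

Suppose that all sections of $\omega_F$ vanish on a component $\Gamma$ with $K\Gamma>0$. Then there is a minimal $A\leq F-\Gamma$ with $h^0(\omega_A)=2$. By minimality, some section of $\omega_A$ vanishes on no component. Since $KA\leq1$ and $A^2\leq-1$, we get $\omega_A\cong\OO_A$ and $A^2=-1$. But then $A$ is $1$-connected and $h^0(\omega_A)=1$, a contradiction.

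So general $x,w\in R_F$ of degrees $1,2$ form a regular sequence. The quotient is Gorenstein with Hilbert function $1,1,0,1,1$, hence equals $k[y,z]/(y^2,z^2)$. This gives the presentation of $R_F$, which lifts to $\R$ by flatness. Geometric integrality of the generic fiber gives $t\neq0$. Finally, the sections of odd degree have no common zero on $\Xb$. So $\Xb$ misses the point $x=y=z=t=0$, which is the last assertion.
\end{proof}

Let $T=\operatorname{div}(t)$, $\tau=\deg T$ and $\lambda=\deg V$. The symmetric powers of $V$ have colengths $\tau,2\tau,9\tau$ in $\A_2,\A_3,\A_6$. Riemann--Roch gives $\deg\R_n=\lambda+\binom n2K_{X/B}^2$, and we obtain
\begin{equation}\label{inv}
\chi(\OO_X)=\lambda+b-1,\qquad K^2=2\lambda+\tau+8(b-1),\qquad\deg N=\lambda+\tau .
\end{equation}
Put $\E=\A_3\otimes N^{-1}$ and $\G=\A_6\otimes N^{-2}$. Local splittings $z_i$ of $\R_3\to N$ give local sections $f_i$ of $\E$ and $g_i$ of $\G$. With $h_{ij}=z_i-z_j$, they satisfy
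\begin{equation}\label{glue}
f_j=f_i+2h_{ij},\qquad g_j=g_i+f_ih_{ij}+h_{ij}^2 .
\end{equation}
The class $\eta\in H^1(\E)$ of $(h_{ij})$ vanishes if $p\neq2$.

\subsection*{The filtration defined by a subbundle}
Let $L\subset V$ be a line subbundle with quotient $M$, of degrees $l$ and $m$. We choose $x$ to generate $L$. Divisibility by $x^i$ in $k(B)[x,y]$ defines subbundles $\E_{\geq i}$, $\G_{\geq i}$ with invertible graded pieces $\E_i$, $\G_i$. A bar denotes the image in $\E_0$ or $\G_0$. Write $T=T_0+T_1+T_2$, where $T_1+T_2$ is defined by $(t,q_0)$ and $T_2$ by $(t,q_0,q_1)$, and let $\tau_i=\deg T_i$.

The elements of $\A$ that are generically divisible by $x$ form the ideal generated by $x$ and $(q_1xy+q_2x^2)/\gcd(t,q_0)$, because the quotient by these two is torsion-free. Therefore
\begin{equation}\label{pieces}
\begin{aligned}
\E_0&=M^3N^{-1}(T_0),&\E_1&=LM^2N^{-1}(\max(T_0,T_1)),\\
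\G_0&=\E_0^2(T_0),&\G_1&=LM^5N^{-2}(2T_0+T_1).
\end{aligned}
\end{equation}
With $e=l-m+\tau_1+2\tau_2$, the degrees of $\E_0,\G_0,\G_1$ are
\begin{equation}\label{deg}
\alpha=m-e+\tau_2,\qquad\beta_0=2\alpha+\tau_0,\qquad\beta_1=2m-e .
\end{equation}

\begin{Proposition}\label{cases}
There are three possibilities for the polynomial $z^2+\bar fz+\bar g$ over $k(B)$.
\begin{itemize}
\item[(S)] It is separable. Then $\beta_0\geq0$. If $p=2$, then also $\alpha\geq0$.
\item[(I)] It is irreducible and inseparable. Then $p=2$ and $\alpha+\tau_0\geq1-b$. If $b=0$, then squaring $H^1(\E_0)\to H^1(\G_0)$ is surjective and kills $\bar\eta$.
\item[(W)] It is a square. Then $\beta_1+\tau_0\geq0$. Moreover, $T_0=2D$ for a divisor $D$, which is zero if $p\neq2$, and $\bar\eta$ dies in $H^1(\E_0(D))$.
\end{itemize}
\end{Proposition}

\begin{proof}
In case (S), the discriminant $\bar f_i^2-4\bar g_i$ is a non-zero global section of $\G_0$. This is essentially the argument of \cite[Theorem 3.4]{Pi}. If $p=2$, then $\bar f_i$ is a non-zero global section of $\E_0$.

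In case (I) we have $\bar f_i=0$ and $\bar g_i+\bar g_j=\bar h_{ij}^2$. So the $\bar g_i$ define a section of the cokernel $\mathcal Q$ of the squaring map $\E_0\to\operatorname{Frob}_*\G_0$. This section is not torsion, since $\bar g_i$ is not a square. As $\mathcal Q$ has rank one, we get $\alpha+\tau_0=\chi(\mathcal Q)\geq1-b$, and $H^1(\mathcal Q)=0$ if $b=0$.

In case (W), let $\theta_i$ be the double root, a rational section of $\E_0$. Then $\theta_i^2=\bar g_i$, $2\theta_i=-\bar f_i$ and $\theta_i-\theta_j=\bar h_{ij}$. By Lemma \ref{local}, $\bar g_i$ generates $\E_0^2(T_0)$ along $T_0$. So the polar divisor $D$ of the $\theta_i$ has the stated properties. Lift $\theta_i$ to $\tilde\theta_i\in\E(D)$ and replace $z_i$ by $z_i-\tilde\theta_i$. The new coefficients $f_i$, $g_i$ lie in $\E_{\geq1}(D)$ and $\G_{\geq1}(T_0)$, and the new $h_{ij}$ are divisible by $x$. By \eqref{glue}, the $g_i$ now define a global section of $\G_1(T_0)$. It is non-zero, because the generic fiber is regular at its rational point $x=z=0$.
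\end{proof}

Now suppose that $p=2$, that $\bar f=0$, and that $V=L\oplus M$ with $y$ generating $M$. Let $f'$ and $g_i'$ be the coefficients of $xy^2$ in $f$ and of $xy^5$ in $g_i$. Modulo $x^2$, the rule \eqref{glue} becomes
\begin{equation}\label{glue2}
\bar g_i+\bar g_j=\bar h_{ij}^2,\qquad g_i'+g_j'=f'\bar h_{ij}.
\end{equation}
The sheaf $\G_0$ is generated by $w^3=(q/t)^3$ along $T_0$ and by $y^6$ elsewhere. Hence a pair $(\bar g_i,g_i')$ comes from a local section of $\G$ if and only if $g_i'\in\G_1(T_0)$ and
\begin{equation}\label{polar}
g_i'\equiv\bar g_i\,q_1/q_0\pmod{\G_1}\qquad\text{along }T_0 .
\end{equation}
As $q_1$ runs through the functions vanishing on $T_2$, the right hand side runs through all of $\G_1(T_0)/\G_1$, by \eqref{pieces}.

\section{Canonical pencils}\label{s2}

In this section we prove the first theorem of the introduction.

\begin{Theorem}\label{pencil}
Let $X$ be a minimal surface of general type with $p_g\geq3$, whose canonical image is a curve. If $p\neq2$, then $K^2\geq4p_g-6$. If $p=2$, then $K^2\geq3p_g-6$, and $K^2\geq3p_g-4$ if $K^2$ is odd.
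\end{Theorem}

\begin{proof}
Write $K\equiv aF+Z$, where $Z$ is the fixed part, $F$ is the integral general member of the pencil, and $a\geq p_g-1\geq2$. Then $K^2\geq aKF$ and $KF\geq aF^2$. We are done if $KF\geq4$. By parity, two cases remain.

\emph{First case: $KF=3$ and $F^2=1$.} Here $a\leq3$ and $K^2\geq3p_g-3$. This suffices unless $p\neq2$, $p_g=4$ and $K^2=9$. In that case the index theorem gives $K=3F$, and $h^0(jF)=j+1$ for $0\leq j\leq3$. On $\Xc$, the divisor $F$ is Cartier and ample with $F^2=1$. So every member $F_s$, $0\neq s\in H^0(F)$, is integral of arithmetic genus $3$ and smooth at the base point $P$, and $\omega_{F_s}=\OO(4P)$.

We use a parity argument in the spirit of \cite{Mu}. The kernel of $s:H^1(F)\to H^1(2F)$ has dimension $h^0(F_s,2P)-1\in\{0,1\}$. By Serre duality, it is the radical of the skew-symmetric form $(u,v)\mapsto suv\in H^2(K)$. As $p\neq2$, this form has even rank, so $h^0(F_s,2P)$ is independent of $s$. Also $h^0(F_s,P)=1$ and $h^0(F_s,3P)=2$. Thus, the least $j\in\{2,3\}$ with $h^0(F_s,jP)=2$ is independent of $s$. Blow up $P$, with exceptional curve $E$. By base change, the direct image of $\OO(jE)$ on $\PP^1$ is an extension of $\OO(-j)$ by $\OO$. Hence $h^0(jF)=j+2$, a contradiction.

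\emph{Second case: $KF=2$ and $F^2=0$.} The pencil is a genus $2$ fibration, and $H^0(K)=H^0(L\otimes\omega_B)$ for a line subbundle $L\subset V$. If $L\otimes\omega_B$ is special, then Clifford's theorem gives $K^2\geq2\deg(L\otimes\omega_B)\geq4p_g-4$. Otherwise $p_g=l+b-1$, and $\chi(V\otimes\omega_B)\leq p_g$ gives $m\leq1-b$. Now Proposition \ref{cases} and \eqref{inv} yield
$$
\begin{array}{lll}
\text{(S)}&\tau\geq2l-4m,&K^2\geq4p_g+6(b-1),\\
\text{(I)}&\tau\geq l-2m+1-b,&K^2\geq3p_g+4(b-1),\\
\text{(W)}&\tau_0\geq l-3m+\tau_1+2\tau_2,&K^2\geq3p_g+6(b-1)+2(\tau_1+\tau_2).
\end{array}
$$
In case (W), $\tau_0$ is even, so $K^2\equiv\tau_1+\tau_2\pmod2$. This settles $p=2$. If $p\neq2$, then (I) is impossible, and so is (W), since $\tau_0=0$ would give $l\leq3m$ and $p_g\leq2-2b$.
\end{proof}

\begin{Theorem}\label{exist}
Let $p_g\geq3$. There is a minimal surface of general type with this geometric genus and $h^1(\OO_X)=0$, whose canonical map is composed with a pencil of generically smooth curves of genus $2$, in each of the following cases:
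\begin{enumerate}
\item $p\neq2$ and $K^2=4p_g-6$;
\item $p=2$ and $K^2$ is the even one of $3p_g-6$, $3p_g-5$;
\item $p=2$ and $K^2$ is the odd one of $3p_g-4$, $3p_g-3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $l=p_g+1$ and $\tau=K^2-2p_g+4\geq2$. On $B=\PP^1$, take $V=\OO(l)x\oplus\OO(1)y$, $N=\OO(l+1+\tau)$ and $q_0=1$. Then $t,q_1,q_2$ are binary forms of degrees $\tau,l-1,2l-2$, and $T=T_0$. We shall choose equations as in Lemma \ref{local} and \eqref{glue}, such that $\Xb$ has at worst $A_1$-singularities and $Z=\{x=0\}$ is irreducible.

This suffices. By adjunction, $\omega_{\Xb/B}$ is $\OO(1)$ twisted by a line bundle from $B$, which is trivial by the last formula of \eqref{inv}. So $\varphi_*\omega_{\Xb}=\OO(l-2)\oplus\OO(-1)$ and $K=(l-2)F+Z$. Since $KZ=\tau-2\geq0$, the class $K$ is nef, and the minimal resolution of $\Xb$ is as required.

At a point of $Z$ over $T$ we have $x=y=0$ and $wz\neq0$. There, we normalize $z=w$ and solve the sextic for $w$. The local equation of $\Xb$ becomes
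\begin{equation}\label{vertex}
y^2+q_1xy+q_2x^2=t\cdot\text{unit}.
\end{equation}

In case (1) we use bidouble covers, as over $\mathbb C$, compare \cite{Pi}. Here $\tau=2l-4$. Take $f=q_1=0$ and $g=w^3+a_4wx^4+a_6x^6$ with $\deg a_i=i$, and choose $t,q_2,a_4,a_6$ general. On $x=1$, the surface is a bidouble cover branched along $g=0$ and $tw=q_2$. These curves are smooth and transversal, since both move in systems that separate tangent vectors. By \eqref{vertex}, $\Xb$ is also smooth along $Z$, and $Z\to B$ is a double cover simply branched along $T$.

In cases (2) and (3) we have $l-3\leq\tau\leq l$, $\alpha=2-l$ and $\beta_1=3-l$. We choose the equations order by order in $x$, starting with $\bar f=f'=q_2=0$.

\emph{Order zero.} In case (2), let $T=2D$ with $D$ reduced. Choose local sections $\theta_i$ of $\E_0(D)$ having the same non-zero polar part at each point of $D$. Put $\bar g_i=\theta_i^2$ and $\bar h_{ij}=\theta_i+\theta_j$. In case (3), let $T$ be reduced. Then the sheaf $\mathcal Q$ from the proof of Proposition \ref{cases} is invertible of degree $\tau-l+1\geq0$. A section without zeros on $T$ gives $\bar g_i$ and $\bar h_{ij}$. In both cases $\bar g_i$ generates $\G_0$ along $T$, and $Z\to B$ is bijective.

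\emph{Order one.} Let all $g_i'$ be one general section $c$ of $\G_1(T)$, a sheaf of degree $\tau-l+3\geq0$. Then \eqref{glue2} holds. Since $l-1\geq\tau-1$, we can choose $q_1$ to satisfy \eqref{polar}. It has no zeros on $T$.

\emph{Higher order.} The bundle $\G_{\geq2}$ is the sum of the line bundles spanned by $x^2w^2$, $x^3yw$, $x^4w$, $x^5y$, $x^6$. Their degrees
$$
2,\quad l+1-\tau,\quad 2l-\tau,\quad 3l-1-2\tau,\quad 4l-2-2\tau
$$
are positive. Lift $\bar h_{ij}$ to $\E$, using a cover by two affine sets. Since $H^1(\G_{\geq2})=0$, our data extend to a solution of \eqref{glue} for every $f\in H^0(\E_{\geq2})$. We take a general member of the affine space of these solutions.

On $x=1$, the surface $q=tw$ is smooth over $B$, and $\Xb$ is a divisor in an $\mathbb A^1$-bundle over it. There, $H^0(\G_{\geq2})$ generates $1$-jets. Also $H^0(\E_{\geq2})$ has no base points, since the summand $x^3$ has degree $2l-1-\tau>0$. So being singular at a given point of this threefold imposes four independent conditions, and $\Xb\setminus Z$ is smooth. In the same way, a general fiber is smooth outside $Z$.

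Along $Z$ and away from $T$, the equation is $z^2+\bar g_i+cx\equiv0$ modulo $x^2$. So the fibers are smooth there where $c\neq0$. In case (2), the zero of $c$, if there is one, gives an $A_1$-singularity. By \eqref{vertex}, so does each point of $D$. In case (3), the zeros of $c$ avoid those of $d\bar g_i$, and \eqref{vertex} is smooth, so $\Xb$ is smooth.
\end{proof}

\begin{Remark}
In case (2), $Z$ is twice a section that passes through base points of $|\omega_F|$. This possibility is excluded by a step in the proof of \cite[Theorem 1.1]{Lie}, which therefore fails for $p=2$. The statement itself is correct by Theorem \ref{pencil}.
\end{Remark}

\section{Moduli of genus two fibrations}\label{s3}

From now on, $p>0$ and $W=W(k)$ is the Witt ring. We call a ring or a stack \emph{syntomic} if it is a flat local complete intersection over $W$. In this section we show that genus $2$ fibrations with $\lambda\geq2\tau$ have syntomic moduli. For their moduli over $\mathbb C$, see \cite{Se}.

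We use a standard criterion. Suppose that, at a $k$-point of an algebraic stack $\mathcal X$ locally of finite type over $W$, the spaces of infinitesimal automorphisms, deformations and obstructions have dimensions $t^0,t^1,t^2$. Then
\begin{equation}\label{crit}
\dim\mathcal X_k\leq t^1-t^0-t^2\quad\Longrightarrow\quad\mathcal X\text{ is syntomic at this point.}
\end{equation}
Indeed, a smooth chart of relative dimension $r$ is formally cut out by at most $t^2$ equations in $r+t^1-t^0$ variables. Together with $p$, these must form a regular sequence.

For a projective surface with Du Val singularities, the three spaces are $\operatorname{Ext}^i(\Omega^1,\OO)$. The higher Ext groups vanish by Serre duality, and Riemann--Roch gives $t^1-t^0-t^2=10\chi-2K^2$. For a genus $2$ fibration $\varphi:\Xb\to\PP^1$ one uses $\Omega^1_{\Xb/\PP^1}$ instead. This adds $\chi(\varphi^*T_{\PP^1})=\chi-2$, which gives $7\lambda-2\tau+3$ by \eqref{inv}.

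\begin{Theorem}\label{count}
If $\lambda\geq2\tau$, then the stack of genus $2$ fibrations $\Xb\to\PP^1$ with these invariants is syntomic of relative dimension $7\lambda-2\tau+3$.
\end{Theorem}

\begin{proof}
By \eqref{crit}, it suffices to bound the dimension over $k$. Write $V=L\oplus M$ with $l\geq m$. We fix $l$, the $\tau_i$, and the case of Proposition \ref{cases}.

\emph{Step 1: degrees.} We claim that always
\begin{equation}\label{star}
\beta_1+\tau_0=4m-\lambda+\tau_0-\tau_1-2\tau_2\geq0 .
\end{equation}
We know this in case (W). In case (S) it follows from $\beta_1+\tau_0=\beta_0+e-2\tau_2$. In case (I), $\alpha+\tau_0\geq1$ gives $3m>\lambda-\tau_0+\tau_1+\tau_2\geq3\tau_2$, and so $\beta_1=\alpha+m-\tau_2>\alpha$. This proves the claim.

From \eqref{star} and $\lambda\geq2\tau$ we get $4m\geq\tau_0+3\tau_1+4\tau_2$. Hence $m\geq0$ and
$$
\deg\E_1\geq m-\tau+\tfrac14(3\tau_0+\tau_1)\geq0 .
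$$
Comparison with $\operatorname{Sym}V$ gives $\deg\E_i\geq l-\tau\geq0$ for $i\geq2$, and $\deg\G_i\geq\lambda-2\tau\geq0$ for $i\geq3$. Moreover, $\G_2\supseteq\E_1^2$. Thus
\begin{equation}\label{van}
H^1(\E_{\geq1})=H^1(\E_{\geq2})=H^1(\G_{\geq2})=0 .
\end{equation}
In particular, $\bar\eta$ determines $\eta$. By \eqref{deg} and \eqref{star}, each of $\alpha,\beta_0,\beta_1$ is at least $-e$. Therefore
\begin{equation}\label{kappa}
h^1(\E_0),\ h^1(\G_0),\ h^1(\G_1)\;\leq\;\kappa:=\max(l-m-1,0)+\tau_1+2\tau_2 .
\end{equation}

\emph{Step 2: parameters minus automorphisms.} The divisors $T_i$ give $\tau$ parameters. The algebra $\A$ depends only on $q$ modulo $t$ and up to a unit. Since $q_0$ vanishes on $T_1+T_2$ and $q_1$ on $T_2$, this gives at most $2\tau-\tau_1-2\tau_2$ more. We subtract $\dim\operatorname{Aut}V=4+\max(l-m-1,0)$ and $\dim\operatorname{Aut}N=1$. We add $1$, because the $\mathbb G_m$ of the grading acts trivially on $\Xb$. The result is $3\tau-4-\kappa$.

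Fix a cocycle $(h_{ij})$. By \eqref{glue}, the $f_i$ depend on at most $h^0(\E)$ parameters, which are cancelled by the substitutions $z\mapsto z+h$. The $g_i$ then depend on at most
$$
h^0(\G_0)+h^0(\G_{\geq1})=\chi(\G)+h^1(\G_0)+h^1(\G_1)
$$
parameters, and $\chi(\G)=7\lambda-5\tau+7$. So the dimension is at most $7\lambda-2\tau+3-\kappa+\varepsilon$, with
$$
\varepsilon=n+h^1(\G_0)+h^1(\G_1)-n' .
$$
Here $n$ counts the parameters of $\bar\eta$, and $n'$ counts further conditions on $(T,q)$. We have to show that $\varepsilon\leq\kappa$.

\emph{Step 3: the excess.} In case (S), we have $\eta=0$ and $h^1(\G_0)=0$. In case (W) with $p\neq2$, we have $\eta=0$ and $h^1(\G_1)=0$. In both cases \eqref{kappa} applies.

There remain (I) and (W) with $p=2$. The sheaves \eqref{pieces} depend on the $T_i$, but not on $q$. So we may choose $\bar h_{ij}$, $\bar g_i$ and $f'$ before $q$, and the other coefficients after it. By \eqref{van}, the bounds of Step 2 are unaffected. By \eqref{glue2}, the coboundary
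$$
H^0(\G_1(T_0)/\G_1)\to H^1(\G_1)
$$
must send the polar part \eqref{polar} to the class of $f'\bar h_{ij}$. This map is surjective by \eqref{star}, and the polar part is a surjective linear function of $q_1$. So we get $h^1(\G_1)$ independent conditions on $q$.

In case (I), Proposition \ref{cases} gives $n\leq h^1(\E_0)-h^1(\G_0)$, whence $\varepsilon\leq h^1(\E_0)$. In case (W), it gives $n\leq\tau_0/2$, while $T_0=2D$ imposes $\tau_0/2$ conditions, whence $\varepsilon\leq h^1(\G_0)$. Again \eqref{kappa} applies.
\end{proof}

\section{Surfaces near the Noether lines}\label{s4}

In this section, $X$ lies on the Noether lines, or satisfies $b_1=0$ and $K^2\leq\frac52(p_g-3)$. In the latter case we say that $X$ lies \emph{in the sector}. We show that $X$ has a genus $2$ fibration or is a complete intersection. The numerical arguments follow Horikawa \cite{Hor2}, \cite{Hor4} and Reid \cite{Re}.

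We use the following from \cite[Propositions 3.2, 3.5 and Section 5]{Lie}. A surface on the Noether lines has $h^1(\OO_X)=0$. If $p_g\geq3$, then either $\Xc$ is a quintic in $\PP^3$, or $p_g=K^2=3$ and $|K|$ is free, or the canonical map has degree $2$ onto a surface of minimal degree. In the last case $|K|$ is free if $K^2$ is even, and has one simple base point if $K^2$ is odd. Since $\chi\geq2$, we also have $H^1(nK)=0$ for all $n$, by \cite[Theorem II.1.7]{Ek}.

We need one toric ambient space. Let $\mathcal P$ be the quotient stack of $(\mathbb A^2\setminus0)\times(\mathbb A^4\setminus0)$ by $\mathbb G_m^2$, with the following coordinates and degrees in $\mathbb ZH\oplus\mathbb ZG$:
$$
\begin{array}{cc|cccc}
\gamma&x_0&u&v&Y&Z\\\hline
G&H&H-G&H-2G&2H-2G&5H-3G
\end{array}
$$
By a \emph{complete intersection in $\mathcal P$} we mean a surface cut out by equations of degrees $2H-2G$ and $10H-6G$ that has trivial stabilizers. It has $K=2H-G$.

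\begin{Lemma}\label{toric}
Put $\psi(iH-jG)=5j-3i$. If $|\psi(D)|\leq7$, then on such a surface $H^1(D)=0$ and $H^0(D)$ is spanned by monomials. This applies to $K$ and to the degrees of all coordinates and equations.
\end{Lemma}

\begin{proof}
Line bundles on $\mathcal P$ have no $H^2$. Their $H^1$ is spanned by the monomials with negative exponents in $\gamma,x_0$ and non-negative ones otherwise, and these have $\psi\geq8$. Both equations have $\psi\geq0$, and $\psi(K-D)=-1-\psi(D)$. Now apply the Koszul resolution and Serre duality on $\mathcal P$.
\end{proof}

\begin{Proposition}\label{class}
We have $h^1(\OO_X)=0$, and one of the following holds.
\begin{itemize}
\item[(a)] $p_g\geq4$, and $X$ has a genus $2$ fibration over $\PP^1$ with $\lambda=p_g+2\geq2\tau$ and $V=\OO(l)\oplus\OO(m)$, $l\geq m\geq2$.
\item[(b)] $\Xc$ is one of the following, with $H=\OO(1)$ invertible:
$$
\begin{array}{lll}
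X_{10}\subset\PP(1,1,2,5),&X_8\subset\PP(1,1,1,4),&X_{3,6}\subset\PP(1,1,1,2,3),\\
X_5\subset\PP^3,&X_{10}\subset\PP(1,1,1,5),&X_{14}\subset\PP(1,1,2,7).
\end{array}
$$
\item[(c)] $\Xc$ is a complete intersection in $\mathcal P$ with first equation $Y=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{The sector.} Here $p_g\geq7$ and $K^2\geq10$. By Theorem \ref{pencil} and Castelnuovo's inequality, the canonical map has degree $\geq2$ onto a surface. Let $S$ be its minimal resolution and $\Lambda$ the hyperplane class, so that $\Lambda^2\leq\frac54(p_g-3)$. By Clifford's theorem, $\Lambda$ is non-special on a general member of $|\Lambda|$, which is integral. Hence $2(p_g-1)\leq\Lambda^2-K_S\Lambda$. So $K_S\Lambda<0$, and $S$ is rational because $b_1=0$.

If $K_S+\Lambda$ were nef, then $(K_S+\Lambda)^2\geq0$ would give $4(p_g-1)\leq3\Lambda^2+K_S^2$. This forces $p_g=7$, $S=\PP^2$ and $\Lambda^2=5$, which is absurd. So $K_S+\Lambda$ is negative on an extremal ray. Since $S$ is the minimal resolution and $p_g\geq7$, this ray is a ruling with fibers of degree one. Thus the canonical image is a rational normal scroll, possibly a cone.

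\emph{The Noether lines.} If $|K|$ is free and maps with degree $2$ onto a plane or a Veronese surface, then $\Xc$ is a flat double plane. It splits, since line bundles on $\PP^2$ have no $H^1$, and we get $X_8$ or $X_{10}\subset\PP(1,1,1,5)$.

If $p_g=2$, then $K^2=1$, and the index theorem shows that $|K|$ has no fixed part. On a general member, $|2K|$ cuts out the free canonical system. So we get a finite flat double cover from $\Xc$ to the stack $\PP(1,1,2)$. It splits as before, and gives $X_{10}\subset\PP(1,1,2,5)$.

Let $p_g=K^2=3$. If $|K|$ is free, then the canonical ring modulo $H^0(K)$ is Gorenstein with Hilbert function $1,0,1,0,1$. So $\Xc$ is a sextic in $\PP(1,1,1,2)$, a special $X_{3,6}$. Otherwise, a general $C\in|K|$ is an integral double cover of a line, of arithmetic genus $4$ and smooth at the base point $P$. If $A$ is the pull-back of $\OO(1)$, then $3A=K_C=2(A+P)$. So $A=2P$, $K|_C=3P$, and $C$ is a curve of degree $18$ in $\PP(1,2,9)$. In coordinates $a_1,a_2,a_9$, the ring of $3P$ is generated by $a_1^3,a_1a_2,a_2^3,a_9$, with two relations of degrees $3$ and $6$. As $H^1(nK)=0$ for all $n$, we obtain $X_{3,6}$.

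The exceptional curve $E$ over a base point maps to a line, and the Veronese surface contains none. So apart from quintics, only scrolls remain.

\emph{Scrolls.} Let the scroll have type $(d_1,d_2)$, with $d_1\leq d_2$ and $d_1+d_2=p_g-2\geq2$. Let $F$ be the pencil on $X$ induced by its ruling. On a resolution of the canonical map, $K-\Lambda$ and $\Lambda-d_2F$ are effective and $\Lambda-d_1F$ is nef. Hence
\begin{equation}\label{scroll}
K^2\geq d_2KF,\qquad K^2\geq d_1KF+\Lambda(\Lambda-d_1F)\geq d_1KF+2d_2 .
\end{equation}
If $KF\geq4$, then $3K^2\geq8(p_g-2)$, which is false. By the index theorem and parity, either $KF=2$ and $F^2=0$, or $KF=3$, $F^2=1$ and $K^2\leq9$.

In the first case we have a genus $2$ fibration, with $m\geq2$ because the canonical image is a surface. So $h^1(\OO_X)=0$ and $\lambda=p_g+2$. By \eqref{inv}, $\tau\leq1$ on the Noether lines and $\lambda\geq2\tau+9$ in the sector. This is (a).

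In the second case $X$ lies on the Noether lines, and \eqref{scroll} gives $d_1=1$, $d_2\leq3$ and $K^2=2d_2+3$. If $d_2=1$, then the other ruling of the quadric leads to (a). Let $d_2\geq2$. Since $KF=3$, the curve $E$ maps onto the directrix. Hence $|K-F|$ is free on $X$, with $h^0=3$. The nef classes $F$ and $K-F$ descend to $\Xc$. If $d_2=3$, then $K=3F$ by the index theorem, and $\Xc$ is again a double cover of $\PP(1,1,2)$, namely $X_{14}$.

If $d_2=2$, put $H=K-F$ and $G=H-F$. Then $H^2=2$, $HG=0$, $G^2=-1$ and $KG=1$. The class $G$ has a section $\gamma$, whose divisor on $\Xc$ is integral because $KG=1$. So $h^0(H+G)=3$, and $\chi(H-2G)=4$ yields a section $v\neq0$ of $H-2G$. Take general sections $x_0$ of $H$ and $u$ of $F$. Since $HG=F(H-2G)=0$, neither $\gamma,x_0$ nor $u,v$ have a common zero. We obtain a finite flat double cover from $\Xc$ to $\{Y=Z=0\}\subset\mathcal P$. By adjunction, its associated line bundle is $5H-3G$. As in Lemma \ref{toric}, inspection of monomials shows that this bundle has no $H^1$. So the cover splits, which is (c).
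\end{proof}

\subsection*{Cones}
The case $m=2$, where the canonical image is a cone, needs a closer look.

\begin{Proposition}\label{cones}
In case {\rm(a)}, let $m=2$ and $p_g\geq5$. Then $\nu:\Xb\to\Xc$ contracts a single curve, which is a section $C$, to a point $o$. There are three possibilities:
\begin{center}
\begin{tabular}{ccl}
$(p_g,K^2)$&$o$&$\Xc$\\\hline
$(5,6)$&$A_2$&$X_{16}\subset\PP(1,1,3,8)$\\
$(6,8)$&$A_1$&$X_{2,10}\subset\PP(1,1,1,2,5)$, first equation $x_0x_2=x_1^2$\\
$(5,7)$&$A_1$&complete intersection in $\mathcal P$, first equation $x_0v=u^2$
\end{tabular}
\end{center}
On $\Xc$ we have $\OO(F)=\OO(1)$ in the first case, and $\OO(2F)$ is the line bundle $H$ in the others. In particular, $h^0(2F)=3$ and $h^1(2F)=0$ there.
\end{Proposition}

\begin{proof}
By \eqref{star}, $\lambda-\tau\leq8$, so $X$ is not in the sector and $\tau\leq1$. As $l=p_g\geq5$, Proposition \ref{cases} leaves only case (W), with $\tau_0=0$ and $\beta_1=6-l-\tau_1-2\tau_2\geq0$. This gives the three pairs, with $\beta_1=1,0,0$ and $\tau_2=0$.

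By Proposition \ref{cases} and \eqref{van}, $\eta=0$, so there is a global equation $z^2+fz+g$. We have $\bar f=\bar g=0$, since $\alpha,\beta_0<0$. The leading term of $g$ is a non-zero section $c$ of $\G_1$. The horizontal part of $\operatorname{div}(x)$ is twice a section $C$, and $KC=m-2=0$. All other curves on $\Xb$ have positive degree, since $K=(l-2)F+\operatorname{div}(x)$. Along $C$, the surface $\Xb$ is smooth except for an $A_1$-singularity at the zero of $c$. This determines the type of $o$.

Let $t_0,t_1$ be coordinates on $\PP^1$. If $\tau=0$, then setting $x=1$ identifies $\Xc$ with $X_{16}\subset\PP(1,1,3,8)$ or $X_{20}\subset\PP(1,1,4,10)$. In the latter case we pass to the even subring, generated by $x_i=t_0^{2-i}t_1^i$, $Y=y$ and $Z=z$. Then $H=\OO(1)$ is invertible, because $Y^5$ and $Z^2$ occur in the equation.

If $\tau=1$, we may assume $t=t_1$ and $q=xy$. Substitute
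$$
t_1=\gamma\delta,\quad x=\delta\epsilon^2,\quad y=\gamma Y,\quad w=\epsilon^2Y,\quad z=\epsilon Z,
$$
and put $x_0=\epsilon t_0^2$, $u=\epsilon t_0\delta$, $v=\epsilon\delta^2$. The sextic becomes $\epsilon^2\Phi$, where $\Phi$ is a form of degree $10H-6G$ on $\mathcal P$. Comparing monomials, we see that the canonical ring of $X$ is the part of $k[\gamma,x_0,u,v,Y,Z]/(x_0v-u^2,\Phi)$ with degrees in $\mathbb N(2H-G)$. The terms $z^2$, $wy^4$ and $t_0^8w^3$ occur in the sextic, so $Z^2$, $\gamma^4Y^5$ and $x_0^4Y^3$ occur in $\Phi$. Hence all stabilizers are trivial.
\end{proof}

\section{Flatness of moduli spaces}\label{s5}

In this section we prove the second theorem of the introduction. Let $X$ be as in Section \ref{s4}, and let $R$ be the versal deformation ring of $\Xc$ over $W$.

Suppose first that $\Xc$ is one of the above complete intersections with $H$ invertible. As $H^1(\OO)=0$, the locus over which $H$ extends is defined by an ideal $I\subset R$. In the next lemma, sections are taken on the family over $R/I$.

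\begin{Lemma}\label{petri}
The ring $R/I$ is a power series ring over $W$, and the family over it is a complete intersection of the same type. To each line bundle $D$ on this family there is attached a linear map $\operatorname{ob}(D):H^0(K)\to I/I^2$. It is additive in $D$ and kills $H^0(D)\cdot H^0(K-D)$. The map $\operatorname{ob}(H)$ is surjective.
\end{Lemma}

\begin{proof}
If $H$ extends, then so does $G=2H-K$ in the toric case. In the degrees of the coordinates and equations, $H^1$ vanishes and $H^0$ is spanned by monomials, see Lemma \ref{toric}. So coordinates and equations lift to every deformation of $(\Xc,H)$. Such a deformation is unobstructed, since we can lift the coefficients of its equations.

Let $\operatorname{ob}(D)\in H^2(\OO)\otimes I/I^2=\operatorname{Hom}(H^0(K),I/I^2)$ be the obstruction to extending $D$ over $R/I^2$. For $s\in H^0(D)$, lifting $s$ locally exhibits $s\cdot\operatorname{ob}(D)$ as a coboundary. By duality, $\operatorname{ob}(D)$ kills $s\cdot H^0(K-D)$. Finally, $H$ extends over the quotient of $R/I^2$ by the image of $\operatorname{ob}(H)$. By the definition of $I$, this image is $I/I^2$.
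\end{proof}

\begin{Lemma}\label{quot}
In the cases of Proposition \ref{cones}, $\F=\nu_*\OO(F)$ is a quotient of $\OO^2$. The locus over which this quotient deforms is defined by one element $\rho\in R$, and $R/(\rho)$ is syntomic. If $(p_g,K^2)=(5,6)$, then $\rho=0$.
\end{Lemma}

\begin{proof}
The singularity $o$ has the formal equation $a_1a_2=a_3^r$, with $r=2$ or $3$, see \cite{Lip}. The projectivized cokernel of
$\left(\begin{smallmatrix}a_1&a_3\\a_3^{r-1}&a_2\end{smallmatrix}\right)$
is the partial resolution $\nu$, and its tautological bundle has degree one on $C$, like $\OO(F)$. So $\F$ is locally this cokernel, $\Xb=\PP(\F)$, and $t_0,t_1$ give an exact sequence
$$
0\to\F^\vee\to\OO^2\to\F\to0 .
$$
A flat deformation of $\F$ is again locally the cokernel of a $2\times2$ matrix on a smooth ambient threefold. Its projectivization is cut out by two equations, and so is a flat deformation of $(\Xb,\varphi)$. Conversely, the direct images of $\OO$ and $\OO(F)$ from a deformation of $(\Xb,\varphi)$ are flat, because their $R^1\nu_*$ vanish. These constructions are inverse to each other. By Theorem \ref{count}, the complete local ring $R'$ of the relative Quot scheme over $R$ is syntomic.

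The relative tangent space of $R'$ is $\operatorname{Hom}(\F^\vee,\F)=H^0(2F)=\mathfrak{pgl}_2$. Taking a slice for the action of ${\rm PGL}_2$, we see that $R'$ is a power series ring in three variables over a quotient of $R$. This quotient is defined by at most $\dim\operatorname{Ext}^1(\F^\vee,\F)$ equations.

Since $\F$ is maximal Cohen--Macaulay, this Ext group is dual to $H^1(\F^\vee\otimes\F^\vee\otimes\omega)$. The image of this tensor product in $\OO(K-2F)$ has colength one. Indeed, write $o$ as the quotient of $\operatorname{Spec}k[[s_1,s_2]]$ by $\mu_r$ with weights $(1,-1)$. The square of the module $(s_1,s_2^{r-1})$ misses exactly one monomial of weight $2$, namely $s_2^{r-2}$. As $H^1(K-2F)=H^1(2F)^\vee=0$, the Ext group has dimension at most one. For $(5,6)$, the sheaf $\OO(K-2F)=\F$ is globally generated, so the Ext group vanishes.
\end{proof}

\begin{Theorem}\label{flat}
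The ring $R$ is flat over $W$. It is syntomic, except possibly if $p=2$ and $X$ belongs to one of the last two cases of Proposition \ref{cones}.
\end{Theorem}

\begin{proof}
We go through Proposition \ref{class}. In cases (b) and (c), every monomial of degree $K$ lies in $H^0(H)\cdot H^0(K-H)$. By Lemma \ref{petri}, $I=0$ and $R$ is smooth. So we may assume (a).

\emph{The case $m\geq3$.} Here $|K-F|$ has no horizontal base curve, so $\Xb=\Xc$. Moreover, $H^1(\varphi^*T_{\PP^1})=H^0(V^\vee(2))=0$. So forgetting $\varphi$ is a smooth morphism of deformation functors, and $R$ is syntomic by Theorem \ref{count}.

\emph{The case $p_g=4$.} Every surface with the same $K^2$ and $\chi$ lies on the Noether lines, hence is of type (a) or a quintic. By Theorem \ref{count}, and after dividing by ${\rm PGL}_2$, the former have at most $42-2\tau=10\chi-2K^2$ moduli. Quintics have $55-15=40=10\chi-2K^2$ moduli. So \eqref{crit} applies.

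\emph{Cones.} Lemma \ref{quot} settles $(5,6)$. In the other two cases we use both lemmas. After a change of coordinates, the first equation of the family over $R/I$ is
$$
x_0x_2-x_1^2=\sigma Y,\qquad\text{respectively}\qquad x_0v-u^2=\sigma Y,
$$
with $\sigma$ in the maximal ideal. In the first case put $Y'=Y$. In the second put $Y'=\gamma Y$, $x_1=\gamma u$ and $x_2=\gamma^2v$.

The quotient of $H^0(K)$ by $H^0(H)\cdot H^0(K-H)$ is generated by $Y'$ and killed by $\sigma$. Hence $I=(\xi)$ is principal and $\sigma$ kills $I/I^2$. Next, $\operatorname{ob}(K)=0$. In the first case this gives $2\operatorname{ob}(H)=0$. In the second it gives $2\operatorname{ob}(H)=\operatorname{ob}(G)$, which kills $Y'\in H^0(G)\cdot H^0(K-G)$. So $2$ also kills $I/I^2$. If $p\neq2$, then $I=0$ and $R$ is smooth.

Let $p=2$. Over $R/(I,\sigma)$, the cokernel of
$\left(\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\right)$
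deforms the quotient $\F$. Thus $\rho\in(I,\sigma)$, and $\rho$ kills $I/I^2$. On the other hand, $\rho\notin I$. To see this, consider the complete intersection over $k[\sigma]/(\sigma^2)$. Its equation at $o$ is $x_0x_2-x_1^2=\sigma\cdot\text{unit}$, which is not in the square of the maximal ideal. So the matrix factorization defining $\F$ does not deform.

We can now write $\rho\xi=c\xi^2$ and $2\xi=c'\xi^2$ with $c,c'\in R$. Then $2c\xi=c'\rho\xi\in(\rho)$. Since $R/(\rho)$ is flat, $c\xi=\rho d$ for some $d\in R$. Since $R/I$ is a domain and $\rho\notin I$, we have $d\in I$. Now $\rho\xi=d\rho\xi$ forces $\rho\xi=0$. Hence $(\rho)\cap I=\rho I=0$, and $R$ embeds into $R/(\rho)\times R/I$. So $R$ has no $2$-torsion, and is flat over $W$.
\end{proof}

\begin{Remark}
The structure sheaf of the coarse moduli space is the direct image of $\OO_{\mathcal M}$, so the coarse space is flat over $\mathbb Z$ at these points, too. Moreover, the flat ring $R$ has a point in a finite extension of $W$. The corresponding formal deformation is algebraizable, because $\omega$ is ample. Thus $\Xc$ lifts projectively to characteristic zero.
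\end{Remark}

\end{document}
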